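\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{RP}{Realization problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Topological rigidity of toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 14M25, 14J45; Secondary 57R20, 53D20, 19L47}
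\keywords{Toric Fano variety, Quasitoric manifold, Strong cohomological rigidity, Pontryagin class, Equivariant K-theory}

\begin{abstract}
Let $X$ be a non-singular toric Fano variety whose primitive collections are all larger than an absolute constant. A cohomology ring isomorphism between $X$ and an arbitrary quasitoric manifold is induced by a homeomorphism if and only if it preserves the Pontryagin classes, and the homeomorphism can then be chosen weakly equivariant. The analogous statement for Chern classes and isomorphisms with arbitrary toric manifolds holds once all primitive collections have at least four elements, and four is optimal.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{toric manifold} is a non-singular complete toric variety over $\C$. It is \emph{Fano} if its anticanonical class is ample. We write $H^\ast(X)$ for integral cohomology, and all ring isomorphisms are graded.

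The \emph{cohomological rigidity problem} asks whether the ring $H^\ast(X)$ determines a toric manifold $X$ up to homeomorphism or diffeomorphism. Its strong form asks whether every ring isomorphism comes from such a map. The strong form holds for second Betti number $2$ by Choi and Park \cite{CP}, and for Bott manifolds by Choi, Hwang and Jang \cite{CHJ}. In general both forms fail. Fu, Gong, Ivanov and Li \cite{FGIL} found toric manifolds which are not homotopy equivalent, although there is an isomorphism of their cohomology rings which even preserves the Chern and Pontryagin classes. This leaves the following question.

\begin{RP}
Let $X$ be a toric manifold. Which isomorphisms between $H^\ast(X)$ and the cohomology rings of other toric or quasitoric manifolds are induced by maps, and how much of the torus action does the underlying manifold remember?
\end{RP}

Much of the recent work concerns Fano varieties. Cohomological rigidity holds among toric Fano manifolds of dimension at most four \cite{HKM,Choi}. Higashitani and Tu \cite{HT} proved that two Fano generalized Bott manifolds without $\CP^1$-stages have the same fan up to the signs of the rays if their cohomology rings are isomorphic. For toric Fano manifolds in general, Cho \cite{Cho} proved that a ring isomorphism preserving the total Chern class is induced by an isomorphism of varieties. His proof uses vanishing theorems on both sides. It therefore needs both varieties to be Fano, and it needs Chern classes, which are not invariants of the underlying manifold.

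In this paper only one of the two manifolds is assumed to be Fano. Let $k(X)$ be the least number of rays in the fan of $X$ which do not span a cone, that is, the least cardinality of a primitive collection. Equivalently, $2k(X)$ is the first degree in which there is a relation among the elements of a basis of $H^2(X)$.

\begin{theorem}\label{thm:toric}
Let $X$ be a toric Fano manifold with $k(X)\geq4$, and let $Y$ be any toric manifold. Then every ring isomorphism $H^\ast(Y)\to H^\ast(X)$ which preserves the total Chern class is induced by a toric isomorphism $X\to Y$.
\end{theorem}

The statement is false for $k(X)=2$ and for $k(X)=3$, see Remark~\ref{rem:sharp}. A \emph{toric structure} on a closed symplectic manifold is an effective Hamiltonian action of a torus of half the dimension.

\begin{corollary}\label{cor:symp}
Let $X$ be a toric Fano manifold with $k(X)\geq4$, and let $\omega$ be any torus-invariant K\"ahler form on $X$. Then $(X,\omega)$ has only one toric structure, up to symplectomorphisms and automorphisms of the torus.
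\end{corollary}

McDuff \cite{McD} proved such uniqueness for $\CP^a\times\CP^b$ with $a,b\geq2$. Cho \cite{Cho} proved it for all monotone forms, and for other forms among those toric structures which are Fano.

Our main result uses no complex or symplectic structure. It compares $X$ with the \emph{quasitoric manifolds} of Davis and Januszkiewicz \cite{DJ}, which include all projective toric manifolds. A map is \emph{weakly equivariant} if it is equivariant with respect to some isomorphism of the acting tori.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ with the following property. Let $X$ be a toric Fano manifold with $k(X)\geq\kappa$, and let $M$ be any quasitoric manifold. For a ring isomorphism $\varphi\colon H^\ast(M)\to H^\ast(X)$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ preserves the total Pontryagin class.
\item $\varphi$ is induced by a homeomorphism.
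\item $\varphi$ is induced by a weakly equivariant homeomorphism.
\end{enumerate}
If $M$ is a projective toric manifold, then the map in \textup{(3)} can be taken to be a diffeomorphism.
\end{theorem}

Thus the topological manifold $X$ carries exactly one quasitoric structure, and the phenomenon of \cite{FGIL} cannot occur for it. The constant $\kappa$ depends neither on the dimension nor on the Picard number. The hypothesis leaves a large class of varieties: every projective toric manifold is an orbit closure in such an $X$, see Remark~\ref{rem:wedge}.

Two limitations should be stated. We have not computed $\kappa$, and our proof gives a large value. Also, we do not show that condition (1) is automatic, so the $c_1$-cohomological rigidity conjecture for toric Fano manifolds (see \cite{CLMP}) is not settled here.

Both theorems come from Theorem~\ref{thm:split}, which says that the stable tangent bundle of $X$ splits into line bundles in only one way. Two splittings give a relation in $K(X)$. We make this relation equivariant for one circle after another, using the circles which fix the invariant divisors. The tool is the Morse theory of moment maps \cite{Kir} in its $K$-theoretic form \cite{HL}. At each fixed component it produces a Laurent polynomial divisible by a product $\prod(1-z^{w_i})$, and we show that the Fano condition forces this polynomial to vanish. Divisibility conditions of this kind go back to Petrie \cite{Pet}. The observation that a multiple of such a product cannot have a narrow range of exponents is familiar from the windows of geometric invariant theory \cite{HLe}.

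Section~\ref{sec:review} collects the facts we need on toric and quasitoric manifolds. In Section~\ref{sec:weights} we bound the weights of the circles above. Section~\ref{sec:poly} contains the statements on Laurent polynomials, and Section~\ref{sec:split} the uniqueness of the splitting. Theorems~\ref{thm:toric} and~\ref{thm:main} are deduced in Section~\ref{sec:proof}.

\section{Toric Fano varieties and quasitoric manifolds}\label{sec:review}

We refer to \cite{BP} and \cite{DJ} for the general facts in this section.

Let $X$ be a projective toric manifold of complex dimension $n$. Let $v_1,\dots,v_m\in\Z^n$ be the primitive generators of the rays of its fan, $X_1,\dots,X_m$ the invariant divisors, and $x_1,\dots,x_m\in H^2(X)$ their classes. We identify a cone with the set of indices of its rays. Then
\begin{equation}\label{eq:ring}
H^\ast(X)=\Z[x_1,\dots,x_m]/(\mathcal I+\mathcal J),
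\end{equation}
where $\mathcal I$ is generated by the monomials $\prod_{i\in I}x_i$ such that $I$ is not a cone, and $\mathcal J$ by the forms $\sum_i\langle u,v_i\rangle x_i$ with $u\in\Z^n$. A minimal set which is not a cone is a \emph{primitive collection}. We have
\begin{equation}\label{eq:classes}
c(X)=\prod_{i=1}^m(1+x_i),\qquad p(X)=\prod_{i=1}^m(1+x_i^2).
\end{equation}
For each maximal cone $\sigma$, the classes $x_i$ with $i\notin\sigma$ form a basis of $H^2(X)$, and every nef class has non-negative coordinates in this basis. The group $H_2(X)$ is identified with the group of integral relations among the $v_i$, a class $\delta$ giving the relation $\sum_i(x_i\cdot\delta)v_i=0$.

Formulas \eqref{eq:ring} and \eqref{eq:classes} hold for all toric manifolds. The formulas for the ring and for $p$ also hold for a quasitoric manifold $M$. There the $v_i$ are replaced by the characteristic vectors, the cones by the sets of facets with non-empty intersection, and the $x_i$ by the duals of the oriented characteristic submanifolds. In either case we call these classes the \emph{facet classes}. Their number is $n+\operatorname{rank}H^2$.

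\begin{lemma}\label{lem:realize}
Let $M$ be a toric or quasitoric manifold with facet classes $y_1,\dots,y_m$. Let $\varphi\colon H^\ast(M)\to H^\ast(X)$ be a ring isomorphism with $\varphi(y_i)=\epsilon_ix_i$, where $\epsilon_i=\pm1$.
\begin{enumerate}
\item If $M$ is toric and all $\epsilon_i=1$, then $\varphi$ is induced by a toric isomorphism.
\item If $M$ is quasitoric, then $\varphi$ is induced by a weakly equivariant homeomorphism. This can be taken to be a diffeomorphism if $M$ is a projective toric manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $\prod_{i\in I}x_i$ is non-zero exactly when $I$ is a cone, because it then divides the class of a point. The same holds for $M$, so the two simplicial complexes agree. The kernel of $\Z^m\to H^2(X)$ is spanned by the rows of the matrix $(v_1\ \cdots\ v_m)$. Hence, after a change of basis of $\Z^n$, the vectors of $M$ are $\epsilon_1v_1,\dots,\epsilon_mv_m$. This gives (1).

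For (2), write $X=\mathcal Z_P/K$ and $M=\mathcal Z_{P'}/K'$. Here $\mathcal Z_P,\mathcal Z_{P'}\subset\C^m$ are the moment-angle manifolds of the orbit polytopes, and $K=\Hom(H^2(X),S^1)$ and $K'=\Hom(H^2(M),S^1)$ are embedded in $T^m$ by the facet classes. These identifications are smooth for projective toric manifolds. Since $P$ and $P'$ are combinatorially equivalent, there is a $T^m$-equivariant diffeomorphism $\mathcal Z_P\to\mathcal Z_{P'}$ by \cite[Theorem~4.1]{BM}. Compose it with the conjugation of those coordinates for which $\epsilon_i=-1$. The result takes $K$-orbits to $K'$-orbits, and the induced map $X\to M$ pulls $y_i$ back to $\epsilon_ix_i$.
\end{proof}

We need one result from toric Mori theory.

\begin{theorem}[\cite{Reid,Cas}]\label{thm:reid}
Every extremal ray of the cone of curves of $X$ is generated by a class $\gamma$ whose relation has the form
\[
\sum_{i\in I}v_i-\sum_{j\in J}a_jv_j=0,\qquad a_j\in\Z_{>0},
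\]
where $I$ is a primitive collection, $I\cap J=\emptyset$, and $(I\setminus\{i\})\cup J$ is a cone for every $i\in I$.
\end{theorem}

We call such a $\gamma$ an \emph{extremal class}. If $X$ is Fano, then $c_1(X)\cdot\gamma=|I|-\sum a_j\geq1$. Therefore
\begin{equation}\label{eq:nef}
\alpha\cdot\gamma\leq1\text{ for all extremal classes }\gamma\quad\Longrightarrow\quad c_1(X)-\alpha\text{ is nef}.
\end{equation}
In particular each $c_1(X)-x_i$ is nef, as in \cite[Lemma~2.3]{Cho}.

\begin{remark}\label{rem:wedge}
Let $B$ be any projective toric manifold, and choose an ample class $\sum j_ix_i$ on $B$ with all $j_i\geq\kappa$. Repeating the $i$th homogeneous coordinate $j_i$ times gives a toric manifold $X$; this is the wedge construction of \cite{BBCG}. It has the same ample cone as $B$, its first Chern class is $\sum j_ix_i$, and it contains $B$ as an orbit closure. Hence $X$ is Fano, and $k(X)\geq\kappa$.
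\end{remark}

\section{Weights of the circles fixing a divisor}\label{sec:weights}

From now on $X$ is a toric Fano manifold.

\begin{definition}
A \emph{weight list} is a finite list $\vd=(d_j)$ of integers whose non-zero entries are $w_1,\dots,w_k$ and $-a_1,\dots,-a_r$, where
\[
1=w_1\leq\dots\leq w_k,\qquad a_1\geq\dots\geq a_r\geq1,\qquad w_k\leq t:=N-A.
\]
Here $N=\sum w_i$ and $A=\sum a_j$. We allow $r=0$, and then put $a_1=0$.
\end{definition}

Let $\sigma$ be a maximal cone. We denote by $\{\delta_{\sigma,i}\}_{i\notin\sigma}$ the basis of $H_2(X)$ dual to $\{x_i\}_{i\notin\sigma}$. The relation of $\delta=\delta_{\sigma,i}$ is
\begin{equation}\label{eq:delta}
v_i=-\sum_{j\in\sigma}(x_j\cdot\delta)\,v_j .
\end{equation}

\begin{lemma}\label{lem:list}
For $\delta=\delta_{\sigma,i}$, the list $\vd=(x_1\cdot\delta,\dots,x_m\cdot\delta)$ is a weight list with $k\geq k(X)$ and $t=c_1(X)\cdot\delta$. Moreover, $\alpha\cdot\delta\leq t$ whenever $c_1(X)-\alpha$ is nef.
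\end{lemma}

\begin{proof}
Nef classes are non-negative on $\delta$. This gives the last assertion, and hence $w_k\leq t$. The entry $d_i$ equals $1$. If $\{j\mid d_j>0\}$ were a cone, then the non-zero vector $\sum_{d_j>0}d_jv_j=\sum_{d_j<0}|d_j|v_j$ would lie in two cones without a common ray. So this set is not a cone, and $k\geq k(X)$.
\end{proof}

The next estimate is used only for Theorem~\ref{thm:main}. It has no analogue for the negative entries, since $a_1$ can be as large as $N-1$.

\begin{proposition}\label{prop:small}
For every $\varepsilon>0$ there is a $\kappa$, depending only on $\varepsilon$, such that $k(X)\geq\kappa$ implies $w_k\leq\varepsilon N$ for all the lists in Lemma~\ref{lem:list}.
\end{proposition}

\begin{proof}
The entry $d_i=1$ is at most $N/k(X)$. So let $j\in\sigma$ with $w:=d_j>0$.

For a maximal cone $\tau$, let $u_\tau$ be the integral linear form which equals $1$ on the generators of $\tau$. Since $X$ is Fano, $u_\tau(v_l)\leq0$ for $l\notin\tau$, and the non-negative convex function $\psi=\max_\tau u_\tau$ agrees with $u_\tau$ exactly on $\tau$. Put
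\[
y=\sum_{d_l<0}|d_l|v_l,\qquad g(s)=\psi(y-sv_j)\quad(0\leq s\leq w).
\]
Then $g(0)=A$. Since $y-wv_j=\sum_{l\neq j,\,d_l>0}d_lv_l$, we have $g(w)\leq N-w$. Thus $0\leq g\leq N$.

Divide $[0,w]$ into the maximal intervals on which $g$ is affine. On each of them, $y-sv_j$ stays in a maximal cone $\tau$ and $g$ has slope $-u_\tau(v_j)$. These slopes are strictly increasing integers, and a slope is negative only if $j\in\tau$. If that happened, it would happen on the first interval. Then $y$ would have a positive $v_j$-coordinate in $\tau$, which is false because $y$ lies in a cone not containing $j$. So all slopes are non-negative, and $j\notin\tau$ on every interval.

By Lemma~\ref{lem:list} applied to $\delta_{\tau,j}$, at least $k(X)-1$ coordinates of $-v_j$ in the basis of $\tau$ are positive integers. The coordinates of $y-sv_j$ are non-negative and their sum is at most $N$. Hence each interval has length at most $N/(k(X)-1)$. For a positive integer $L$, there are at most $L$ intervals of slope less than $L$, and the others have total length at most $N/L$. Therefore
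\[
w\leq N\Bigl(\frac{L}{k(X)-1}+\frac1L\Bigr).
\]
It suffices to take $L\geq2/\varepsilon$ and $\kappa\geq1+2L/\varepsilon$.
\end{proof}

\section{Multiples of $\prod(1-z^{w_i})$}\label{sec:poly}

In this section we fix a weight list $\vd$ and a list of integers $\vb$ of the same length. We put
\[
\vd(z)=\sum_jz^{d_j},\qquad \vb(z)=\sum_jz^{b_j},\qquad R=\prod_{i=1}^k(1-z^{w_i}).
\]
Let $\pi(i)$ be the coefficient of $z^i$ in the power series $1/R$. It is $0$ for $i<0$. Because $w_1=1$, it is positive and non-decreasing for $i\geq0$.

Let $F=\sum F_jz^j\in\Q[z^{\pm1}]$ be a multiple of $R$. We shall use three facts.
\begin{enumerate}
\item[(a)] If all exponents of $F$ lie in an interval of length less than $N$, then $F=0$.
\item[(b)] $\sum_jF_j\,g(j)=0$ for every polynomial $g$ of degree less than $k$.
\item[(c)] For every integer $s$,
\begin{equation}\label{eq:star}
\sum_jF_j\,\pi(j-s)=(-1)^k\sum_jF_j\,\pi(s-N-j).
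\end{equation}
\end{enumerate}
Fact (b) holds because $(1-z)^k$ divides $F$. For (c), compute the coefficient of $z^{s-N}$ in $F/R$ by expanding $1/R$ at $\infty$ and at $0$. The left side of \eqref{eq:star} involves only the exponents $j\geq s$, and the right side only the exponents $j\leq s-N$.

\subsection{The case of Chern classes}
We begin with the lists given by extremal classes. A similar use of power sums appears in \cite[Lemma~3.9]{HT}.

\begin{lemma}\label{lem:extremal}
Suppose that $k\geq4$, that all $w_i=1$, and that $R$ divides $\vd(z)-\vb(z)$. Then all entries of $\vb$ are at most $1$.
\end{lemma}

\begin{proof}
We have $A\leq k-1$. The polynomial $q(j)=j(j-1)$ is non-negative on $\Z$, and $\sum q(b_j)=\sum a_j(a_j+1)$ by (b). Suppose that $\vb$ has an entry $b\geq2$.

If $a_1\leq k-3$, then $\prod_{i=3-k}^{1}(j-i)$ has degree $k-1$, vanishes on the entries of $\vd$, and is positive at $b$. So $\vb$ also has an entry $b'\leq2-k$. Then $q(b)+q(b')>(k-2)(k-1)\geq\sum a_j(a_j+1)$, a contradiction.

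If $a_1\geq k-2$, then $a_1\geq2$, and either $r=1$, or $r=2$ and $a_2=1$. The cubic $q(j)(j+a_1-1)$ has a negative sum over $\vd$, so $\vb$ has an entry which is at most $-a_1$. Comparing the sums of $q$, we see that this entry is $-a_1$, that $r=2$ and $b=2$, and that all other entries of $\vb$ are $0$ or $1$. But then the sums of $jq(j)$ over the two lists differ.
\end{proof}

\begin{proposition}\label{prop:signed}
Suppose that $k\geq4$.
\begin{enumerate}
\item If $R$ divides $F=\vd(z)-\vb(z)$ and all entries of $\vb$ are at most $t$, then $F=0$.
\item A multiple of $R$ whose exponents are all entries of $\vd$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u=N-w_k=w_1+\dots+w_{k-1}$. Then $u\geq3$, and $A\leq u$ because $w_k\leq t$. Note that the coefficient of $z$ in $R$ is negative.

For (2), the exponents lie in $[-a_1,w_k]$, which has length at most $N$. So a non-zero multiple can exist only if $a_1=A=u$, and it is then a constant times $z^{-u}R$. But $1-u$ is not an entry of $\vd$ in that case.

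We prove (1) in three cases.

(I) Assume $a_1\leq A-2$. In \eqref{eq:star} with $s=t+1$, the left side is empty and $\vd$ does not contribute to the right side. Hence $\vb$ has no entry which is at most $1-A$. The exponents of $F$ lie in $[2-A,t]$, and $F=0$ by (a).

In the remaining cases $A\leq a_1+1$. Thus $r\leq2$, and $a_2=1$ if $r=2$.

(II) Assume $A-1\leq a_1\leq u-2$. For $s=w_k+1$, the list $\vd$ contributes to neither side of \eqref{eq:star}. If $\vb$ does not contribute either, then $F=0$ by (a). Otherwise $k$ is even, and $\vb$ has entries $b\geq w_k+1$ and $b'\leq1-u$.

Now apply \eqref{eq:star} to the product $R/(1-z^{w_2})$, which has an odd number of factors. Writing $\pi'$ for the coefficients of its inverse, we obtain
\[
\sum_jF_j\bigl(\pi'(j-w_k-1)+\pi'(1-u+w_2-j)\bigr)=0 .
\]
The list $\vb$ contributes at least $2$ in absolute value. The only entries of $\vd$ which contribute are the $-a_j$ with $a_j\geq u-1-w_2=w_3+\dots+w_{k-1}$. Each contributes exactly $1$, because $1-u+w_2+a_j<w_2\leq w_3$. So $r=2$ and $1=a_2\geq w_3+\dots+w_{k-1}$. This forces $k=4$, $w_2=w_3=1$ and $a_1=1$. Then
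\[
b^2+b'^2\geq(w_4+1)^2+4>w_4^2+5=\sum d_j^2,
\]
which contradicts (b).

(III) Assume $a_1\geq u-1$. Then $a_1\geq w_2+w_3\geq2$. For $s>t$ the left side of \eqref{eq:star} is empty. Putting $i=s-N$, we get
\[
\sum_j\pi(i-b_j)=\pi(i+a_1)\qquad\text{for }1-A\leq i\leq-r .
\]
There are $a_1-1\geq w_2$ such values of $i$. If some $b_j<-a_1$, then $\pi(l)=\pi(l-1)$ for $w_2$ consecutive positive integers $l=i+a_1+1$. This is impossible, since $\pi(l)>\pi(l-1)$ when $w_2$ divides $l$. So the exponents of $F$ lie in $[-a_1,t]$.

Suppose $F\neq0$. Then $a_1=A\in\{u-1,u\}$ and $F=\lambda z^{-A}R$ for a constant $\lambda$. We have $F_j\leq0$ whenever $j$ is not an entry of $\vd$. Taking $j=1-A$ gives $\lambda>0$. Hence the coefficients of $R$ in degrees $1,\dots,A-1$ are non-positive. If $A=u-1$, then $t=w_k+1$ is not an entry of $\vd$, so the leading coefficient $(-1)^k$ of $R$ is negative and $k\geq5$. In both cases
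\begin{equation}\label{eq:k}
k\geq4+(u-A).
\end{equation}

We finish with Descartes' rule of signs. If $w_k\geq A$, then $R/(1-z^{w_k})$ has degree $u$ and agrees with $R$ in degrees less than $A$. So its coefficients change sign at most $2+(u-A)$ times. It has the root $1$ with multiplicity $k-1$, which contradicts \eqref{eq:k}. If $w_k<A$, we use $z^NR(z^{-1})=\pm R(z)$. It shows that the coefficients of $R$ in degrees $N-A+1,\dots,N-1$ do not change sign. There are at most $u-A$ degrees in $[A,N-A]$. So the coefficients of $R$ change sign at most $3+(u-A)$ times, which again contradicts \eqref{eq:k}.
\end{proof}

\subsection{The case of Pontryagin classes}
Here the exponents range over $[-a_1,a_1]$, which can be almost twice as long as (a) allows. The hardest case is that of two entries close to $-N/2$, and for it we prepare a lemma.

\begin{lemma}\label{lem:gap}
There is an $\varepsilon_0>0$ with the following property. Let $u_1,\dots,u_h$ be positive integers, each at most $\varepsilon_0N$, whose sum is $N$ or $N-1$. Let $f\neq0$ be a real polynomial of degree less than $0.12N$ whose coefficients change sign at most once. Then the power series $f/\prod_j(1-z^{u_j})$ has a non-zero coefficient in some degree in $I=[0.12N,\,0.4N]$.
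\end{lemma}

\begin{proof}
We have $N\geq1/\varepsilon_0$ and $h\geq1/\varepsilon_0-1$, so both are as large as we wish. Suppose that the conclusion fails. We may assume that the first non-zero coefficient of $f$ is positive. Then $f=(1-\rho z)g$, where $\rho\geq0$ and $g$ is a polynomial with non-negative coefficients. Indeed, take $\rho=0$ if there is no change of sign. Otherwise let $1/\rho$ be the positive root of $f$; the partial sums of $\sum f_i\rho^{-i}$ increase and then decrease to $0$.

Write $g/\prod(1-z^{u_j})=\sum P_iz^i$. Then $P_i=\rho P_{i-1}$ for $i\in I$, and $P_i\geq P_{i-u_j}\geq0$ for all $i$ and $j$. As $g\neq0$, it follows that $\rho\geq1$ and that $P_i>0$ for $i\in I$. For $i\in I$ put
\[
E(i)=\sum_{j=1}^h\sum_{l\geq1}u_j\,\frac{P_{i-lu_j}}{P_i}.
\]
Applying $z\,d/dz$ shows that $(i-E(i))P_i$ is the coefficient of $z^i$ in $zg'/\prod(1-z^{u_j})$. Therefore
\begin{equation}\label{eq:E}
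i-0.12N\leq E(i)\leq i .
\end{equation}

Let $i_1=\lfloor0.2N\rfloor$ and $i_2=\lfloor0.4N\rfloor$. In both $E(i_1)$ and $E(i_2)$, the terms with $lu_j\leq0.07N$ add up to
\[
E_0=\sum_{j}\ \sum_{lu_j\leq0.07N}u_j\rho^{-lu_j}.
\]
For every $i\leq i_2-0.07N$ we have $P_i\leq\rho^{-0.07N}P_{i_2}$. This is clear for $i\in I$, and a smaller $i$ can be moved to the beginning of $I$ by steps of length $u_1$ without decreasing $P_i$. So the other terms of $E(i_2)$ add up to at most $hN\rho^{-0.07N}$. By \eqref{eq:E},
\[
0.07N\leq E(i_2)-E(i_1)\leq hN\rho^{-0.07N},
\]
and hence $\rho^{0.07N}\leq15h$. Comparing $E_0$ with an integral, we now get
\[
N\geq E(i_1)\geq E_0\geq h\int_0^{0.07N}\rho^{-x}\,dx-N\geq\frac{0.07\,Nh}{e\log(15h)}-N .
\]
This is false for large $h$.
\end{proof}

\begin{proposition}\label{prop:unsigned}
There is an absolute constant $\varepsilon>0$ such that the following hold whenever $w_k\leq\varepsilon N$.
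\begin{enumerate}
\item If $R$ divides $F=\vd(z)+\vd(z^{-1})-\vb(z)-\vb(z^{-1})$, then $F=0$.
\item A multiple $F'$ of $R$ whose exponents are all entries of $\vd$ or of $-\vd$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\varepsilon\leq\min(\varepsilon_0,0.01)$ and note that $N\geq k\geq1/\varepsilon$. Let $d^{(1)}\geq d^{(2)}\geq\cdots$ and $b^{(1)}\geq b^{(2)}\geq\cdots$ be the absolute values of the entries of the two lists. We first claim that in (1), for $\varepsilon$ small enough,
\begin{equation}\label{eq:close}
|d^{(i)}-b^{(i)}|<0.01N\qquad\text{for all }i.
\end{equation}
By (b), $\sum b_j^2=\sum d_j^2\leq2N^2$. Put $\eta=0.005$. For each multiple $\theta$ of $\eta$ in $(0,2]$, fix an even continuous function $\chi_\theta\colon\R\to[0,1]$ which is $0$ for $|x|\leq\theta$ and $1$ for $|x|\geq\theta+\eta$. By the Weierstrass theorem, there is an even polynomial $g_\theta$ with $|\chi_\theta(x)-g_\theta(x)|\leq x^2/5$ on $[-2,2]$. Choose $\varepsilon$ so that these finitely many polynomials have degree less than $1/\varepsilon$. Then (b) gives
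\[
\Bigl|\sum_j\chi_\theta(d_j/N)-\sum_j\chi_\theta(b_j/N)\Bigr|<1 .
\]
So $d^{(i)}\geq(\theta+\eta)N$ implies $b^{(i)}>\theta N$, and the same holds with the lists exchanged. This proves \eqref{eq:close}.

(I) Assume $d^{(2)}\leq0.45N$, and put $s_1=\lceil0.46N\rceil$.

For (2), let $c=d^{(1)}$. By (a) we may assume $c\geq N/2$. Equation \eqref{eq:star} for $s=s_1$ and $s=N-s_1$ reads
\begin{align*}
F'_c\,\pi(c-s_1)&=\pm F'_{-c}\,\pi(c-N+s_1),\\
F'_c\,\pi(c-N+s_1)&=\pm F'_{-c}\,\pi(c-s_1).
\end{align*}
Since $N-2s_1\geq w_2$, we have $\pi(c-s_1)>\pi(c-N+s_1)\geq0$. Hence $F'_c=F'_{-c}=0$, and $F'=0$ by (a).

For (1), we have $b^{(2)}<0.46N$. By (a), we are done if $d^{(1)}=b^{(1)}$ or if both are less than $N/2$. Otherwise call these two numbers $c>c'$, where $c\geq N/2$, and put $Q(i)=\pi(i)-\pi(i-c+c')\geq0$. Then \eqref{eq:star} gives $Q(c-s)=Q(c-N+s)$ for $0.46N\leq s\leq0.54N$. Summing over $s_1\leq s<s_1+w_2$, we obtain
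\begin{equation}\label{eq:S}
S(c-s_1)=S(c-N+s_1+w_2-1),
\end{equation}
where $S(i)=Q(i)+\dots+Q(i-w_2+1)$ is the coefficient of $z^i$ in
\[
\frac{1+z+\dots+z^{c-c'-1}}{(1-z)\prod_{l\geq3}(1-z^{w_l})}.
\]
The function $S$ is non-decreasing, and $S(i)>S(i-w_3)$ for $i\geq0$. The first argument in \eqref{eq:S} is non-negative and exceeds the second by at least $w_3$. This is a contradiction.

(II) Assume $d^{(2)}>0.45N$. Since $A<N$, the numbers $d^{(1)}=a_1$ and $d^{(2)}=a_2$ lie in $(0.45N,0.55N)$, and $d^{(3)}<0.1N$. Let $G$ denote $F$ or $F'$. Using \eqref{eq:close} for $F$, we see that every exponent $j$ of $G$ satisfies $|j|<0.11N$ or $0.44N<|j|<0.56N$. Put $j_0=\lfloor0.56N\rfloor$ and
\[
H=\sum_{j>0.44N}G_jz^{j_0-j},
\]
a polynomial of degree less than $0.12N$. For $0.11N\leq s\leq0.44N$, the right side of \eqref{eq:star} for $G$ is empty, and the left side is the coefficient of $z^{j_0-s}$ in $H/R$. So $H/R$ has no terms of degree in $[0.12N,0.4N]$.

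If $G=F'$, then $H$ has at most two terms, and $H=0$ by Lemma~\ref{lem:gap}. If $G=F$, then $H$ is a sum of two powers of $z$ minus a sum of two powers of $z$. Hence $H/(1-z)$ is a polynomial whose coefficients change sign at most once. Lemma~\ref{lem:gap}, applied to $w_2,\dots,w_k$, again gives $H=0$. In both cases the exponents of $G$ lie in $(-0.56N,0.11N)$, and $G=0$ by (a).
\end{proof}

\section{Splittings of the stable tangent bundle}\label{sec:split}

In this section we show that the products in \eqref{eq:classes} determine their factors.

Let $S_i$ be a circle acting on $X$ through the one-parameter subgroup $v_i$. The divisor $X_i$ is a component of its fixed point set. For $\alpha\in H^2(X)$, let $L_\alpha$ be the line bundle with first Chern class $\alpha$. Choose a lift of the torus action to $L_\alpha$. It gives an action of $S_1\times\dots\times S_m$ on $L_\alpha$, and we twist this action by a character so that
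\begin{equation}\label{eq:lift}
S_i\text{ acts trivially on }L_\alpha|_{X_i}\text{ for every }i.
\end{equation}

Let $\sigma$ be a maximal cone, $i\notin\sigma$ and $\delta=\delta_{\sigma,i}$. Let $z$ be the inverse of the standard character of $S_i$. By \eqref{eq:delta}, at the fixed point of $\sigma$ the circle $S_i$ acts on the normal line of $X_j$, $j\in\sigma$, by $z^{x_j\cdot\delta}$. Moreover,
\begin{equation}\label{eq:char}
S_i\text{ acts on the fiber of }L_\alpha\text{ at this point by }z^{\alpha\cdot\delta}.
\end{equation}
It is enough to check this for the basis $x_j$, $j\notin\sigma$. The natural lift to $\mathcal O(X_j)$ is trivial at the point. It satisfies the condition on $S_i$ in \eqref{eq:lift} if $j\neq i$, and it has to be twisted by $z$ if $j=i$.

Fix an invariant K\"ahler form, and let $\mu_i$ be the moment map of $S_i$, with the sign chosen so that $X_i$ is its minimum. It is an invariant Morse--Bott function whose critical set is the fixed point set of $S_i$. Let $Z\neq X_i$ be a component of this set. It contains the fixed point of some maximal cone $\sigma$ with $i\notin\sigma$, and we attach to $Z$ the class $\delta=\delta_{\sigma,i}$ and its weight list $\vd$. The negative normal bundle of $Z$ is the sum of the normal bundles of the $X_j$ with $j\in\sigma$ and $d_j>0$. So $S_i$ acts on it by $z^{w_2},\dots,z^{w_k}$.

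Let $G$ be a product of some of the circles other than $S_i$. Then $K_{G\times S_i}(Z)=K_G(Z)[z^{\pm1}]$. Up to a unit, the Euler class of the negative normal bundle is
\[
e_Z=\prod_{l=2}^k(1-\lambda_lz^{w_l}),
\]
where the $\lambda_l$ are classes of $G$-line bundles on $Z$. The next lemma is standard, see \cite{Kir,HL}.

\begin{lemma}\label{lem:morse}
If $\xi\in K_{G\times S_i}(X)$ restricts to zero on every fixed component of $S_i$ on which $\mu_i<\mu_i(Z)$, then $\xi|_Z$ is a multiple of $e_Z$.
\end{lemma}

\begin{proof}
Let $X^-\subset X^+$ be the sublevel sets just below and just above a critical value. If $\xi|_{X^-}=0$, then $\xi|_{X^+}$ comes from $K_{G\times S_i}(X^+,X^-)$. By the Thom isomorphism this group is the sum of the groups $K_{G\times S_i}(Z')$ over the components $Z'$ at that level, and restriction to $Z'$ is multiplication by $e_{Z'}$. (For the minimum, $e_{Z'}=1$.) The class $e_{Z'}$ is a polynomial in $z$ with constant term $1$, so it is not a zero divisor. Hence $\xi|_{X^+}=0$ if $\xi$ also vanishes on these components. By induction, $\xi$ vanishes on the sublevel set just below $Z$, and the lemma follows.
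\end{proof}

\begin{theorem}\label{thm:split}
There is an absolute constant $\kappa$ such that the following hold for every toric Fano manifold $X$ and all $\alpha_1,\dots,\alpha_m\in H^2(X)$.
\begin{enumerate}
\item If $k(X)\geq4$ and $\prod(1+\alpha_j)=c(X)$, then $\alpha_j=x_j$ for all $j$ after reordering.
\item If $k(X)\geq\kappa$ and $\prod(1+\alpha_j^2)=p(X)$, then $\alpha_j=\pm x_j$ for all $j$ after reordering.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ be given by Proposition~\ref{prop:small} for the $\varepsilon$ of Proposition~\ref{prop:unsigned}. In the two cases, consider the formal sums
\[
\nu=\sum_j(L_{x_j}-L_{\alpha_j})\quad\text{and}\quad\nu=\sum_j(L_{x_j}+L_{-x_j}-L_{\alpha_j}-L_{-\alpha_j}),
\]
respectively. For a product $G$ of some of the circles, let $\nu_G\in K_G(X)$ be the class of $\nu$ with the lifts \eqref{eq:lift}. By Newton's identities, $\ch\nu=0$. Since $H^\ast(X)$ is torsion-free, $\nu_G=0$ when $G$ is trivial.

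In case (1) we need a preliminary observation: each $c_1(X)-\alpha_j$ is nef. Let $\gamma$ be an extremal class, with $I$ and $J$ as in Theorem~\ref{thm:reid}. Every subset of $I\cup J$ with fewer than $|I|$ elements is a cone. So, by \eqref{eq:ring}, there is a ring homomorphism $H^\ast(X)\to\Z[h]/(h^{|I|})$ sending $\alpha\in H^2(X)$ to $(\alpha\cdot\gamma)h$. Applying it to $\ch\nu=0$, we find that $(1-z)^{|I|}$ divides $\sum_j(z^{x_j\cdot\gamma}-z^{\alpha_j\cdot\gamma})$. Lemma~\ref{lem:extremal} gives $\alpha_j\cdot\gamma\leq1$, and the observation follows from \eqref{eq:nef}.

We claim that in both cases $\nu_G=0$ implies $\nu_{G\times S_i}=0$, where $S_i$ is not a factor of $G$. The Gysin sequence
\[
K_{G\times S_i}(X)\xrightarrow{\ 1-z\ }K_{G\times S_i}(X)\longrightarrow K_G(X)
\]
is exact, so $\nu_{G\times S_i}=(1-z)\xi$ for some $\xi$. We show that $\xi$ vanishes on each fixed component of $S_i$, by induction on the value of $\mu_i$.

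By \eqref{eq:lift}, the restriction of $\nu_{G\times S_i}$ to $X_i$ is the constant $\nu_G|_{X_i}=0$ in $K_G(X_i)[z^{\pm1}]$. Hence $\xi|_{X_i}=0$. Now let $Z\neq X_i$, and suppose that $\xi$ vanishes on all lower components. By Lemma~\ref{lem:morse}, $\xi|_Z=e_Z\theta$ for some $\theta\in K_G(Z)[z^{\pm1}]$. Thus
\begin{equation}\label{eq:key}
\nu_{G\times S_i}|_Z=(1-z)\prod_{l=2}^k(1-\lambda_lz^{w_l})\cdot\theta .
\end{equation}
Let $\delta$ and $\vd$ be attached to $Z$, and put $\vb=(\alpha_j\cdot\delta)$. Take the ranks of the coefficients in \eqref{eq:key}. By \eqref{eq:char}, we see that $R$ divides the polynomial $F$ of Proposition~\ref{prop:signed}(1) in case (1), and that of Proposition~\ref{prop:unsigned}(1) in case (2). The remaining hypotheses of these propositions hold by Lemma~\ref{lem:list}, the observation above, and Proposition~\ref{prop:small}. So $F=0$. Consequently, every exponent of $z$ on the left side of \eqref{eq:key} is an entry of $\vd$ in case (1), and an entry of $\vd$ or $-\vd$ in case (2).

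The projective toric manifold $Z$ has an invariant decomposition into complex cells. Hence the equivariant Chern character $K_G(Z)\to\prod_qH^{2q}_G(Z;\Q)$ is injective. Suppose $\theta\neq0$, and let $\theta_q\in H^{2q}_G(Z;\Q)[z^{\pm1}]$ be the non-zero component of lowest degree of $\ch\theta$, where $\ch$ is applied to the coefficients. The component of degree $2q$ of the Chern character of \eqref{eq:key} is $R\,\theta_q$. Apply a linear form on $H^{2q}_G(Z;\Q)$ which does not kill $\theta_q$. We obtain a non-zero multiple of $R$ in $\Q[z^{\pm1}]$ with exponents as just described. This contradicts Proposition~\ref{prop:signed}(2) or Proposition~\ref{prop:unsigned}(2). Hence $\theta=0$ and $\xi|_Z=0$.

So $\xi$ vanishes on all fixed components. The proof of Lemma~\ref{lem:morse} then shows that $\xi=0$, which proves the claim.

Finally, fix a maximal cone $\sigma$ and let $G=\prod_{i\notin\sigma}S_i$. By the claim, $\nu_G=0$. By \eqref{eq:char}, the character of $G$ on the fiber of $L_\alpha$ at the fixed point of $\sigma$ has exponents $(\alpha\cdot\delta_{\sigma,i})_{i\notin\sigma}$. These are the coordinates of $\alpha$ in a basis of $H^2(X)$, so distinct classes give distinct characters. Restricting $\nu_G=0$ to this point shows that the formal sum $\nu$ is zero. This is the assertion of the theorem.
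\end{proof}

\begin{remark}
If all the lists in Lemma~\ref{lem:list} have entries in $\{0,\pm1\}$, that is, if the matrix $(v_1\ \cdots\ v_m)$ is unimodular, then $\kappa$ may be replaced by $5$. Indeed, for $k\geq5$ fact (b) applied to $j^2(j^2-1)$ shows that the entries of $\vb$ lie in $\{0,\pm1\}$, and both parts of Proposition~\ref{prop:unsigned} follow from (a).
\end{remark}

\section{Proofs of Theorems~\ref{thm:toric} and~\ref{thm:main}}\label{sec:proof}

Let $\varphi\colon H^\ast(Y)\to H^\ast(X)$ be as in Theorem~\ref{thm:toric}. The manifolds have the same dimension and the same second Betti number, so $Y$ has $m$ facet classes $y_1,\dots,y_m$. By \eqref{eq:classes}, the classes $\alpha_j=\varphi(y_j)$ satisfy $\prod(1+\alpha_j)=c(X)$. Theorem~\ref{thm:split}(1) and Lemma~\ref{lem:realize}(1) now give Theorem~\ref{thm:toric}.

For Corollary~\ref{cor:symp}, take any toric structure on $(X,\omega)$. By Delzant's theorem \cite{Del}, it identifies $(X,\omega)$ with a projective toric manifold $Y$ carrying an invariant K\"ahler form. The induced isomorphism of cohomology rings preserves the Chern classes, which are symplectic invariants, and it preserves the K\"ahler classes. By Theorem~\ref{thm:toric} it is induced by a toric isomorphism. Hence the two moment polytopes agree up to a lattice automorphism and a translation. By Delzant's theorem again, the two toric structures are equivalent.

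We turn to Theorem~\ref{thm:main}. Clearly (3) implies (2). Rational Pontryagin classes are topological invariants \cite{Nov} and $H^\ast(X)$ is torsion-free, so (2) implies (1). If (1) holds, then the images $\alpha_j$ of the facet classes of $M$ satisfy $\prod(1+\alpha_j^2)=p(X)$. By Theorem~\ref{thm:split}(2), $\alpha_j=\pm x_j$ after reordering. Lemma~\ref{lem:realize}(2) gives (3) and the assertion on diffeomorphisms. This completes the proof.

\begin{remark}\label{rem:sharp}
Neither the condition on $k(X)$ nor the Fano condition can be dropped. Let $X(e_1,\dots,e_l)$ be the projective bundle over $\CP^s$ whose facet classes are $h$, taken $s+1$ times, and $\xi-e_1h,\dots,\xi-e_lh$. Its cohomology ring is
\[
\Z[h,\xi]\big/\bigl(h^{s+1},\ \textstyle\prod_j(\xi-e_jh)\bigr).
\]
This ring and the Chern and Pontryagin classes depend only on $l$ and the first $s$ power sums of the $e_j$, compare \cite{CMS}. On the other hand, a weakly equivariant homeomorphism preserves the facet classes up to sign.

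For $s=1$, compare $(0,0)$ with $(1,-1)$. For $s=2$, compare $(0,0,0,2)$ with $(1,1,1,-1)$, a coincidence which also appears in \cite{HT}. In each pair the first manifold is Fano, with $k(X)=2$ and $k(X)=3$ respectively, and the second is not Fano. So the bound in Theorem~\ref{thm:toric} is optimal, and $\kappa\geq4$ in Theorem~\ref{thm:main}.

For arbitrary $s$, Prouhet's division of $\{0,\dots,2^{s+1}-1\}$ by the parity of the binary digit sum gives two different lists with the same first $s$ power sums. Hence both theorems fail for projective toric manifolds which are not Fano, however large $k(X)$ is.
\end{remark}

\end{document}
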